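# Strong posterior contraction rates via the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A posterior contraction rate (PCR) measures how fast a posterior distribution gathers around the parameter that generated the data. Dolera, Favaro and Mainini obtained PCRs in strong norms, for infinite-dimensional exponential families and for general dominated models, from a Lipschitz estimate for the posterior in the 2-Wasserstein distance. Their proof combines the Benamou–Brenier formula with elliptic equations in weighted Sobolev spaces. We give a short proof of their theorems, with the same Lipschitz constant and smaller numerical coefficients in the PCR. It applies the Cramér–Rao argument to a statistic used by Gozlan, and concludes by the law of large numbers. It uses neither partial differential equations nor Kantorovich duality.

## 1. Introduction

The frequentist study of a Bayesian procedure starts from consistency (Schwartz [15]) and continues with the search for a rate. The general theory of PCRs is due to Ghosal, Ghosh and van der Vaart [9] and to Shen and Wasserman [16]; see Ghosal and van der Vaart [10] for an account. That theory is best suited to distances, such as the Hellinger distance, for which good tests exist.

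Dolera, Favaro and Mainini [5] treat the norm of a Hilbert parameter space instead. They write the posterior as a function of a sufficient statistic and show that this function is Lipschitz in the Wasserstein distance, with a constant controlled by Poincaré constants. The PCR then follows from the triangle inequality.

### 1.1 Our contributions

We give a new proof of the main theorem of [5], in both of its forms: Theorem 3.13 there, on general dominated models, and Theorem 3.2, on exponential families. The latter assumes the Lipschitz estimate, so we also prove Proposition 3.8 of [5], which supplies it.

The proof in [5] bounds the distance between two posteriors $\nu_0$ and $\nu_1$ by constructing a velocity field that transports one to the other. We construct no transport between them. Instead, we draw $N$ independent points from a posterior $\nu$ and consider the Wasserstein distance from their empirical measure to $\nu_0$.

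This statistic is $N^{-1/2}$-Lipschitz, while the score of $N$ observations has size $N^{1/2}$. Hence its mean changes, as $\nu$ moves from $\nu_0$ to $\nu_1$, at a speed bounded independently of $N$. As $N\to\infty$, the total change tends to $\mathcal W_2(\nu_0,\nu_1)$.

The argument removes both uses of the Benamou–Brenier formula, as well as the weighted Sobolev spaces and the elliptic problems. It is the same in finite and in infinite dimension. Moreover, we differentiate the posterior only along one-parameter exponential families, where exchanging derivatives and integrals needs no extra hypothesis.

Besides elementary integration theory, the proof uses three textbook facts about probability measures on a separable Hilbert space:

- the distance $\mathcal W_p$ satisfies the triangle inequality [17, Theorem 7.3];
- weak convergence together with convergence of second moments implies convergence in $\mathcal W_2$ [17, Theorem 7.12];
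- the empirical measures of an i.i.d. sequence converge weakly, almost surely, to the common law [7, Theorem 11.4.1].

### 1.2 Related works

In finite dimension, the bound on the Wasserstein distance by a Poincaré constant times the square root of a Fisher information is due to Dolera and Mainini [6]. Their proof, like those in [4, 5], is dynamic. Chemseddine et al. [2] likewise solve Poisson equations along curves of Gibbs measures. Dolera, Favaro and Giordano [3] have recently refined the approach of [5] to reach minimax rates for exponential families; we do not treat that refinement.

Another route from Poincaré inequalities to transport bounds passes through Kantorovich duality and the Hamilton–Jacobi semigroup; see Kuwada [12] and Liu [13]. Our proof needs neither of these tools.

The closest work in method is that of Gozlan [11]. The statistic described above, its Lipschitz property and the limit $N\to\infty$ are taken from his proof of the Otto–Villani theorem. He combines them with concentration inequalities and Sanov's theorem. We combine them with the covariance identity behind the Cramér–Rao inequality, and we know of no earlier use of this combination. On the sample space we use a time average of McCann's displacement interpolation [14].

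### 1.3 Organization of the paper

Section 2 presents the approach through two lemmas, and Section 3 states the main results. Section 4 discusses two conventions that are implicit in [5]. All proofs are in the appendix.

## 2. A sampling approach to PCRs

Let $\Theta$ be an open, connected subset of a separable Hilbert space $\mathbb H$, and let $\pi$ be a prior on $\Theta$. Measures on $\Theta$ are also regarded as measures on $\mathbb H$. The model is a jointly measurable family of strictly positive densities $f(\cdot\,|\,\theta)$ with respect to a $\sigma$-finite measure $\lambda$ on a sample space $\mathbb X$.

Fix $\theta_0\in\Theta$, and let $\xi_1,\xi_2,\dots$ be i.i.d. with law $\mu_0=f(\cdot\,|\,\theta_0)\lambda$. The posterior and the Kullback–Leibler divergence are
$$
\pi_n(\mathrm d\theta\,|\,\xi^{(n)})\propto\prod_{i=1}^n f(\xi_i\,|\,\theta)\,\pi(\mathrm d\theta),
\qquad
\mathsf K(\theta\,|\,\theta_0)=\int\log\frac{f(x\,|\,\theta_0)}{f(x\,|\,\theta)}\,\mu_0(\mathrm dx)\ge0 .
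$$
We denote by $\alpha_n$ the prior predictive law of $n$ observations. A sequence of positive numbers $r_n$ is a *PCR at $\theta_0$* if, whenever $M_n\to\infty$,
$$
\pi_n\big(\|\theta-\theta_0\|\ge M_nr_n\,\big|\,\xi^{(n)}\big)\to0\quad\text{in probability}.
$$

On a metric space, $\mathcal P_p$ denotes the probability measures with finite $p$-th moment. The distance $\mathcal W_p(\nu,\nu')$ is the infimum of $(\mathbb E\,d(Y,Y')^p)^{1/p}$ over all pairs with $Y\sim\nu$ and $Y'\sim\nu'$. We put
$$
\epsilon_n=\mathbb E\,\mathcal W_p\big(\pi_n(\cdot\,|\,\xi^{(n)}),\delta_{\theta_0}\big),
\qquad
A_{n,p}=\left(\frac{\int\|\theta-\theta_0\|^p e^{-n\mathsf K(\theta|\theta_0)}\pi(\mathrm d\theta)}{\int e^{-n\mathsf K(\theta|\theta_0)}\pi(\mathrm d\theta)}\right)^{1/p}.
$$

The first step, which follows [5], reduces the problem to a Lipschitz estimate. In both settings of Section 3 there are a metric space $(\mathbb S,d_{\mathbb S})$, a statistic $\hat S_n$ with values in $\mathbb S$, a point $S_0\in\mathbb S$ and a kernel $\pi_n^*$ such that
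$$
\pi_n(\cdot\,|\,\xi^{(n)})=\pi_n^*(\cdot\,|\,\hat S_n),
\qquad
\pi_n^*(\mathrm d\theta\,|\,S_0)\propto e^{-n\mathsf K(\theta|\theta_0)}\pi(\mathrm d\theta). \tag{1}
$$
The required estimate, on a ball $U_n$ centered at $S_0$, is
$$
\mathcal W_p\big(\pi_n^*(\cdot\,|\,S_0),\pi_n^*(\cdot\,|\,S)\big)\le L_0^{(n)}\,d_{\mathbb S}(S_0,S),\qquad S\in U_n. \tag{2}
$$

**Lemma 2.1.** *Let $p\ge1$ and $\pi\in\mathcal P_p(\Theta)$. Then $\mu_0^{\otimes n}\ll\alpha_n$, and the posterior is almost surely well defined and in $\mathcal P_p(\Theta)$. Every positive sequence $r_n\ge\epsilon_n$ is a PCR at $\theta_0$. If (1) and (2) hold, then*
$$
\begin{aligned}
\epsilon_n\le{}&A_{n,p}+L_0^{(n)}\,\mathbb E\,d_{\mathbb S}(S_0,\hat S_n)+\|\theta_0\|\,\mathbb P[\hat S_n\notin U_n]\\
&+\mathbb E\Big[\Big(\int\|\theta\|^p\,\pi_n(\mathrm d\theta\,|\,\xi^{(n)})\Big)^{1/p}\mathbf 1\{\hat S_n\notin U_n\}\Big].
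\end{aligned} \tag{3}
$$

The second step compares two measures along an exponential family. For a probability measure $\nu$ on $\mathbb H$ and a measurable real function $\psi$, write the standard deviation as
$$
\operatorname{sd}_\nu(\psi)=\Big(\frac12\iint[\psi(\theta)-\psi(\tau)]^2\,\nu(\mathrm d\theta)\nu(\mathrm d\tau)\Big)^{1/2}\in[0,\infty].
$$
In this form it is clear that $\operatorname{sd}_\nu$ obeys Minkowski's integral inequality.

Let $C_b^1(\mathbb H)$ be the bounded functions with bounded, continuous Fréchet gradient. We say that $\nu$ satisfies a *Poincaré inequality* if there is a finite $C$ such that
$$
\operatorname{sd}_\nu(\psi)\le C\Big(\int\|\mathrm D\psi\|^2\,\mathrm d\nu\Big)^{1/2},\qquad\psi\in C_b^1(\mathbb H). \tag{4}
$$
The best constant is denoted by $\mathfrak C_2[\nu]$. Such a measure belongs to $\mathcal P_2(\mathbb H)$: apply (4) to $R\arctan(R^{-1}\sqrt{1+\|\theta\|^2})$ and let $R\to\infty$, using Fatou's lemma.

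**Lemma 2.2.** *Let $\nu_0,\nu_1\in\mathcal P_2(\mathbb H)$ satisfy $\nu_1\propto e^h\nu_0$ for a measurable real function $h$, and let $\nu_u\propto e^{uh}\nu_0$. Suppose that, for each $u\in(0,1)$, the measure $\nu_u$ satisfies a Poincaré inequality and*
$$
\mathfrak C_2[\nu_u]\operatorname{sd}_{\nu_u}(h)\le B(u),
$$
*where $B$ is integrable. Then $\mathcal W_2(\nu_0,\nu_1)\le\int_0^1B(u)\,\mathrm du$.*

The third step uses the fact that the log-likelihood is affine in the statistic. Thus $\pi_n^*$ maps each line segment of $\mathbb S$ to a family as in Lemma 2.2. If $\mathbb S$ is a Banach space, one segment gives (2). If $\mathbb S=\mathcal P_2(\mathbb X)$, we use a polygonal path whose sides consist of mixtures.

## 3. Main results on PCRs

We make explicit two conventions under which the proofs in [5] operate.

**(C1)** Inequality (4) may be applied to the derivatives of the log-likelihood with respect to the data. These are the $C^1$ functions $\theta\mapsto\langle g(\theta),b\rangle$ in Section 3.1 and $\theta\mapsto\nabla_x\log f(x\,|\,\theta)\cdot y$ in Section 3.2. In [5, Appendices A.5 and A.7], inequality (4) is applied to the former and to averages of the latter.

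**(C2)** In Section 3.2, the sample space carries its geodesic distance $d_{\mathbb X}$, which is the Euclidean distance when $\mathbb X$ is convex. This is needed in [5, Appendix A.7] to join measures by geodesics of $\mathcal P_2(\mathbb X)$.

Section 4 shows that (C1) is automatic when $\Theta=\mathbb H$, and that the general theorem is false without either convention.

Finiteness of the constants (5) and (6) below is understood to include that their terms are defined. That is, each measure in the supremum can be normalized and satisfies a Poincaré inequality.

### 3.1 PCRs for infinite-dimensional exponential families

Let $\mathbb B$ be a separable Banach space, and let $\beta:\mathbb X\to\mathbb B$ and $g:\Theta\to\mathbb B^*$ be measurable. Consider the model and the kernel
$$
f(x\,|\,\theta)=e^{\langle g(\theta),\beta_x\rangle-M(\theta)},
\qquad
\pi_n^*(\mathrm d\theta\,|\,b)\propto e^{n[\langle g(\theta),b\rangle-M(\theta)]}\pi(\mathrm d\theta),\quad b\in\mathbb B,
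$$
where $M(\theta)\in\mathbb R$ normalizes the density. Take $\mathbb S=\mathbb B$, $\hat S_n=n^{-1}\sum_{i\le n}\beta_{\xi_i}$ and $S_0=\mathbb E\,\beta_{\xi_1}$. Let $U_n$ be the open ball with center $S_0$ and radius $\delta_n>0$.

**Theorem 3.1** ([5, Theorem 3.2]). *Let $p\ge1$, and suppose that:*

1. *$\mathbb E\|\beta_{\xi_1}\|_{\mathbb B}<\infty$;*
2. *$\int e^{n\langle g(\theta),b\rangle}\pi(\mathrm d\theta)<\infty$ for all $n$ and all $b\in\mathbb B$;*
3. *$\int\|\theta\|^{ap}\pi(\mathrm d\theta)<\infty$ for some $a>1$;*
4. *estimate (2) holds for every $n$.*

*Then, with $q_n=\mathbb P[\hat S_n\notin U_n]$,*
$$
\epsilon_n\le A_{n,p}+L_0^{(n)}\,\mathbb E\|\hat S_n-S_0\|_{\mathbb B}+\|\theta_0\|\,q_n
+\Big(\mathbb E\int\|\theta\|^{ap}\,\pi_n^*(\mathrm d\theta\,|\,\hat S_n)\Big)^{\frac1{ap}}q_n^{1-\frac1{ap}} .
$$

In [5] this bound is stated up to a multiplicative constant. The next result provides the fourth hypothesis.

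**Proposition 3.2** ([5, Proposition 3.8]). *Assume hypotheses 1 and 2 above, and let $g\in C^1(\Theta;\mathbb B^*)$. Then (2) holds with $p=2$ and*
$$
L_0^{(n)}=n\sup_{b\in U_n}\mathfrak C_2[\pi_n^*(\cdot\,|\,b)]^2\Big(\int\|\mathrm Dg(\theta)\|^2\,\pi_n^*(\mathrm d\theta\,|\,b)\Big)^{1/2}, \tag{5}
$$
*whenever this quantity is finite.*

### 3.2 PCRs for general dominated models

**Assumptions 3.3.**

1. The space $\mathbb X$ is an open, connected subset of $\mathbb R^m$, with Lebesgue measure $\lambda$. It may also be a connected Riemannian manifold without boundary. In that case $\lambda$ is the volume measure and $|x|$ is the distance from a fixed point.
2. The function $f$ is strictly positive and belongs to $C^2(\mathbb X\times\Theta)$.
3. With $\ell(x,\theta)=\log f(x\,|\,\theta)$, for each $\theta$ there is a finite $c(\theta)$ such that, for all $x$,
$$
|\ell(x,\theta)|\le c(\theta)(1+|x|^2),\qquad|\nabla_x\ell(x,\theta)|\le c(\theta)(1+|x|).
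$$
4. The prior $\pi$ belongs to $\mathcal P_2(\Theta)$, and $\mu_0$ belongs to $\mathcal P_2(\mathbb X)$.

The hypotheses in [5] also include a Lipschitz boundary for $\mathbb X$, full support for $\pi$, and classical regularity of the model at $\theta_0$. We do not need these.

Take $p=2$, $\mathbb S=(\mathcal P_2(\mathbb X),\mathcal W_2)$ and $S_0=\mu_0$. Let $\hat S_n$ be the empirical measure $\mathfrak e_n=n^{-1}\sum_{i\le n}\delta_{\xi_i}$, and put
$$
\pi_n^*(\mathrm d\theta\,|\,\gamma)\propto\exp\Big\{n\int\ell(x,\theta)\,\gamma(\mathrm dx)\Big\}\,\pi(\mathrm d\theta).
$$

**Theorem 3.4** ([5, Theorem 3.13]). *Under Assumptions 3.3, representation (1) holds. Let $U_n\subset\mathcal P_2(\mathbb X)$ be an open or closed ball with center $\mu_0$ and radius $\delta_n\in(0,\infty]$, and suppose that*
$$
L_0^{(n)}=n\sup_{\gamma\in U_n}\mathfrak C_2[\pi_n^*(\cdot\,|\,\gamma)]^2
\Big(\iint\|\mathrm D_\theta\nabla_x\ell(x,\theta)\|^2\,\gamma(\mathrm dx)\,\pi_n^*(\mathrm d\theta\,|\,\gamma)\Big)^{1/2} \tag{6}
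$$
*is finite for every $n$. Then*
$$
\mathcal W_2\big(\pi_n^*(\cdot\,|\,\mu_0),\pi_n^*(\cdot\,|\,\zeta)\big)\le L_0^{(n)}\,\mathcal W_2(\mu_0,\zeta),\qquad\zeta\in U_n. \tag{7}
$$
*Moreover, all conclusions of Lemma 2.1 hold. In particular, any positive sequence that is at least*
$$
\begin{aligned}
&A_{n,2}+L_0^{(n)}\,\mathbb E\,\mathcal W_2(\mu_0,\mathfrak e_n)+\|\theta_0\|\,\mathbb P[\mathfrak e_n\notin U_n]\\
&\qquad+\mathbb E\Big[\Big(\int\|\theta\|^2\,\pi_n(\mathrm d\theta\,|\,\xi^{(n)})\Big)^{1/2}\mathbf 1\{\mathfrak e_n\notin U_n\}\Big]
\end{aligned} \tag{8}
$$
*is a PCR at $\theta_0$.*

The PCR in [5] is the sum of these four terms with coefficients $3$, $1$, $2$ and $\sqrt2$, so it follows from (8). It is stated there for a suitable neighborhood of $\mu_0$. Every neighborhood on which (6) is finite contains a ball with the same property, and Theorem 3.4 shows that every such ball is suitable.

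In (5) and (6) we use operator norms, so the result also holds with the larger Hilbert–Schmidt norm in (6).

## 4. Discussion

The constant in (7) cannot be improved. For the model $\mathcal N(\theta,1)$ with prior $\mathcal N(0,1)$, formula (6) gives $n/(n+1)$, and (7) is an equality for translates of $\mu_0$.

We have not revisited the asymptotic estimates of $A_{n,p}$ and of the Poincaré constants in [5]. They serve to evaluate (8) in particular models, and play no part in proving the theorems.

Finally, the conventions of Section 3 reflect the statement itself and are not limitations of our method. The following result is not used in Appendices A.1–A.4.

**Proposition 4.1.**

1. *If $\nu$ satisfies (4), then (4) holds for all $\psi\in C^1(\mathbb H)$. Hence (C1) is automatic when $\Theta=\mathbb H$.*
2. *Without (C1), estimate (7) can fail on every neighborhood of $\mu_0$.*
3. *With the Euclidean distance on a nonconvex $\mathbb X$, estimate (7) can fail for $U_n=\mathcal P_2(\mathbb X)$, a choice expressly allowed in [5].*

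On a bounded Lipschitz domain one has $|x-y|\le d_{\mathbb X}(x,y)\le\kappa|x-y|$ for some $\kappa$. In that case our balls are also neighborhoods for the Euclidean Wasserstein distance. Theorem 3.4 then holds for that distance with $\kappa L_0^{(n)}$ in place of $L_0^{(n)}$, and a constant factor does not affect a PCR.

## Appendix A. Proofs

### A.1 Proof of Lemma 2.1

By Tonelli's theorem, the function
$$
(x_1,\dots,x_n)\mapsto\int(1+\|\theta\|^p)\prod_{i=1}^nf(x_i\,|\,\theta)\,\pi(\mathrm d\theta)
$$
is $\lambda^{\otimes n}$-integrable, hence finite almost everywhere. Since $f>0$, we also have $\mu_0^{\otimes n}\ll\lambda^{\otimes n}\ll\alpha_n$. This proves the first assertions.

Write $\nu=\pi_n(\cdot\,|\,\xi^{(n)})$, so that $\mathcal W_p(\nu,\delta_{\theta_0})$ is the $L^p(\nu)$-norm of $\|\theta-\theta_0\|$. If $r_n\ge\epsilon_n$, Markov's inequality gives
$$
\mathbb E\,\nu(\|\theta-\theta_0\|\ge M_nr_n)\le\frac{\epsilon_n}{M_nr_n}\le\frac1{M_n}\to0 .
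$$

On the event $\{\hat S_n\in U_n\}$, relations (1) and (2) and the triangle inequality give
$$
\mathcal W_p(\nu,\delta_{\theta_0})\le A_{n,p}+L_0^{(n)}d_{\mathbb S}(S_0,\hat S_n).
$$
On its complement, use $\mathcal W_p(\nu,\delta_{\theta_0})\le\|\theta_0\|+(\int\|\theta\|^p\,\mathrm d\nu)^{1/p}$. Taking expectations gives (3). ∎

### A.2 Proof of Lemma 2.2

We claim that every bounded $N^{-1/2}$-Lipschitz function $\Phi$ on the Hilbert space $\mathbb H^N$ satisfies
$$
\int\Phi\,\mathrm d\nu_1^{\otimes N}-\int\Phi\,\mathrm d\nu_0^{\otimes N}\le\int_0^1B(u)\,\mathrm du. \tag{9}
$$

It suffices to treat $\Phi\in C_b^1(\mathbb H^N)$. Indeed, let $P_j$ be the orthogonal projections onto increasing finite-dimensional subspaces $E_j$ with dense union. Let $\kappa_j$ be a smooth probability density on $E_j$, supported in the ball of radius $1/j$ about the origin. The functions
$$
\Phi_j(z)=\int_{E_j}\Phi(P_jz+y)\,\kappa_j(y)\,\mathrm dy \tag{10}
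$$
belong to $C_b^1$, are $N^{-1/2}$-Lipschitz, and converge to $\Phi$ pointwise and boundedly.

Put $H(z)=\sum_{i\le N}h(z_i)$ and
$$
F(u)=\int\Phi\,\mathrm d\nu_u^{\otimes N}=\frac{\int\Phi\,e^{uH}\,\mathrm d\nu_0^{\otimes N}}{\int e^{uH}\,\mathrm d\nu_0^{\otimes N}} .
$$
Both $e^{uH}$ and $\min(u,1-u)|H|e^{uH}$ are bounded by the integrable function $1+e^H$. Hence $F$ is continuous on $[0,1]$ and $C^1$ on $(0,1)$. For $T=(T_1,\dots,T_N)\sim\nu_u^{\otimes N}$,
$$
F'(u)=\operatorname{Cov}\big(\Phi(T),H(T)\big)=\sum_{i=1}^N\operatorname{Cov}_{\nu_u}(\phi_i,h),
$$
where $\phi_i\in C_b^1(\mathbb H)$ is obtained from $\Phi$ by integrating all variables but the $i$-th against $\nu_u$.

Jensen's inequality gives $\int\|\mathrm D\phi_i\|^2\,\mathrm d\nu_u\le\mathbb E\|\mathrm D_i\Phi(T)\|^2$. By (4) and two applications of the Cauchy–Schwarz inequality,
$$
F'(u)\le B(u)\sum_{i=1}^N\big(\mathbb E\|\mathrm D_i\Phi(T)\|^2\big)^{1/2}
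\le B(u)\big(N\,\mathbb E\|\mathrm D\Phi(T)\|^2\big)^{1/2}\le B(u).
$$
This proves (9).

Now let $R=\mathcal W_2(\nu_0,\nu_1)$ and $e_z=N^{-1}\sum_{i\le N}\delta_{z_i}$, and choose
$$
\Phi(z)=\min\{\mathcal W_2(e_z,\nu_0),R\}.
$$
Matching $z_i$ with $z_i'$ shows that $\mathcal W_2(e_z,e_{z'})\le N^{-1/2}\|z-z'\|$, so (9) applies to $\Phi$.

If the $z_i$ are i.i.d. with law $\nu\in\mathcal P_2(\mathbb H)$, then almost surely $e_z\to\nu$ weakly and with second moments, hence in $\mathcal W_2$. By bounded convergence, the left-hand side of (9) tends to $R-0$ as $N\to\infty$. ∎

### A.3 Proofs of Theorem 3.1 and Proposition 3.2

The first identity in (1) is the Bayes formula. Hypothesis 1 gives
$$
\mathsf K(\theta\,|\,\theta_0)=\langle g(\theta_0)-g(\theta),S_0\rangle+M(\theta)-M(\theta_0),
$$
and therefore
$$
\pi_n^*(\mathrm d\theta\,|\,b)\propto e^{n\langle g(\theta),b-S_0\rangle}e^{-n\mathsf K(\theta|\theta_0)}\pi(\mathrm d\theta).
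$$
This proves the second identity in (1). Since $\mathsf K\ge0$, it also shows that the kernel can be normalized for every $b$, by hypothesis 2. Theorem 3.1 now follows from (3), by applying the Hölder and Jensen inequalities to the last term.

For Proposition 3.2, fix $b\in U_n$ and let $h=n\langle g,b-S_0\rangle$. The measures $\nu_u=\pi_n^*(\cdot\,|\,S_0+u(b-S_0))$ are proportional to $e^{uh}\nu_0$. They satisfy Poincaré inequalities, so they belong to $\mathcal P_2(\mathbb H)$. Applying (4) to $h$ gives
$$
\mathfrak C_2[\nu_u]\operatorname{sd}_{\nu_u}(h)
\le n\,\mathfrak C_2[\nu_u]^2\Big(\int\|\mathrm Dg\|^2\,\mathrm d\nu_u\Big)^{1/2}\|b-S_0\|_{\mathbb B}
\le L_0^{(n)}\|b-S_0\|_{\mathbb B}.
$$
Lemma 2.2 yields (2). ∎

### A.4 Proof of Theorem 3.4

The growth bound makes $\ell(\cdot,\theta)$ integrable against every $\gamma\in\mathcal P_2(\mathbb X)$. Representation (1) follows from
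$$
n\int\ell(\cdot,\theta)\,\mathrm d\mathfrak e_n=\sum_{i=1}^n\ell(\xi_i,\theta),
\qquad
\int\ell(\cdot,\theta)\,\mathrm d\mu_0=\int\ell(\cdot,\theta_0)\,\mathrm d\mu_0-\mathsf K(\theta\,|\,\theta_0).
$$
By Lemma 2.1, it remains to prove (7). Write $L=L_0^{(n)}$, and first fix $\zeta$ and $w$ with $\mathcal W_2(\mu_0,\zeta)<w<\delta_n$.

**Step 1: a polygonal path.** There is a random piecewise $C^1$ path $(X_r)_{0\le r\le1}$ in $\mathbb X$, with constant random speed $v$, such that
$$
X_0\sim\mu_0,\qquad X_1\sim\zeta,\qquad\mathbb E\,v^2\le w^2 .
$$
To construct it, choose a coupling with $\mathbb E\,d_{\mathbb X}(X_0,X_1)^2<w^2$. If $\mathbb X$ is convex, join the endpoints by a segment.

In general, cover $\mathbb X$ by a sequence of balls contained in $\mathbb X$ (normal balls, on a manifold) of radii at most $\eta$. For each pair of centers, fix a piecewise $C^1$ path whose length exceeds their distance by at most $\eta$. Join each endpoint radially to the center of the first ball containing it, and use the fixed path between these centers. This choice is measurable and gives $v\le d_{\mathbb X}(X_0,X_1)+5\eta$, which suffices for small $\eta$.

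Extend the path by $X_r=X_0$ for $r<0$ and $X_r=X_1$ for $r>1$, and let $\zeta_r$ be the law of $X_r$. Since $d_{\mathbb X}(X_0,X_r)\le v$, every mixture of the $\zeta_r$ is within distance $w$ of $\mu_0$, and so belongs to $U_n$. For an integer $k\ge2$, define
$$
I_j=\Big[\frac j{k^2}-\frac1k,\ \frac j{k^2}\Big],\qquad
\gamma_j=k\int_{I_j}\zeta_r\,\mathrm dr,\qquad j=0,\dots,k^2+k .
$$
Then $\gamma_0=\mu_0$ and $\gamma_{k^2+k}=\zeta$.

**Step 2: one side of the path.** Fix $j<k^2+k$ and put $J=I_j\cup I_{j+1}$. For $u\in[0,1]$, let
$$
\rho_u=k\big[(1-u)\mathbf 1_{I_j}+u\mathbf 1_{I_{j+1}}\big],\qquad
\gamma^u=(1-u)\gamma_j+u\gamma_{j+1}=\int_J\zeta_r\,\rho_u(r)\,\mathrm dr .
$$
Since $\gamma^u\in U_n$, the measures $\nu_u=\pi_n^*(\cdot\,|\,\gamma^u)$ satisfy Poincaré inequalities and belong to $\mathcal P_2(\mathbb H)$. They are proportional to $e^{uh}\nu_0$, where
$$
h(\theta)=n\int\ell(x,\theta)\,(\gamma_{j+1}-\gamma_j)(\mathrm dx)
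=nk\int_{I_j}\int_s^{s+k^{-2}}\mathbb E\big[\nabla_x\ell(X_r,\theta)\cdot\dot X_r\big]\,\mathrm dr\,\mathrm ds .
$$
The second equality is the fundamental theorem of calculus along each path. Fubini's theorem applies because the integrand is bounded by the integrable variable $c(\theta)(1+|X_0|+v)v$.

Fix $u\in(0,1)$, and write
$$
C=\mathfrak C_2[\nu_u],\qquad a(x)^2=\int\|\mathrm D_\theta\nabla_x\ell(x,\theta)\|^2\,\nu_u(\mathrm d\theta).
$$
By (4), we have $\operatorname{sd}_{\nu_u}(\nabla_x\ell(x,\cdot)\cdot y)\le C|y|\,a(x)$. In the formula for $h$, each $r\in J$ occurs for a set of $s$ of length at most $k^{-2}$. Minkowski's inequality, the Cauchy–Schwarz inequality and (6) therefore give
$$
\begin{aligned}
C\operatorname{sd}_{\nu_u}(h)
&\le\frac{nC^2}{k}\int_J\mathbb E[v\,a(X_r)]\,\mathrm dr\\
&\le\frac{nC^2w}{k}\Big(\int a^2\,\mathrm d\gamma^u\Big)^{1/2}\Big(\int_J\frac{\mathrm dr}{\rho_u(r)}\Big)^{1/2}
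\le\frac{Lw}{k}\Big(\int_J\frac{\mathrm dr}{\rho_u(r)}\Big)^{1/2}.
\end{aligned}
$$

The density $\rho_u$ equals $k$ on $I_j\cap I_{j+1}$, which has length less than $1/k$. It equals $k(1-u)$ and $ku$ on the two remaining pieces of $J$, each of length $k^{-2}$. Hence
$$
\int_J\frac{\mathrm dr}{\rho_u(r)}\le\frac1{k^2}\Big(1+\frac1{ku(1-u)}\Big),
\qquad
C\operatorname{sd}_{\nu_u}(h)\le\frac{Lw}{k^2}\Big(1+\frac1{\sqrt{ku(1-u)}}\Big).
$$
Since $\int_0^1[u(1-u)]^{-1/2}\,\mathrm du<4$, Lemma 2.2 gives
$$
\mathcal W_2\big(\pi_n^*(\cdot\,|\,\gamma_j),\pi_n^*(\cdot\,|\,\gamma_{j+1})\big)\le\frac{Lw}{k^2}\Big(1+\frac4{\sqrt k}\Big).
$$

**Step 3: conclusion.** Summing over the $k^2+k$ sides,
$$
\mathcal W_2\big(\pi_n^*(\cdot\,|\,\mu_0),\pi_n^*(\cdot\,|\,\zeta)\big)\le Lw\Big(1+\frac1k\Big)\Big(1+\frac4{\sqrt k}\Big).
$$
Letting $k\to\infty$ and then $w\downarrow\mathcal W_2(\mu_0,\zeta)$ proves (7) on the open ball.

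If $U_n$ is closed and $\mathcal W_2(\mu_0,\zeta)=\delta_n$, apply this result to $(1-t)\mu_0+t\zeta$, which is within distance $\sqrt t\,\delta_n$ of $\mu_0$. The unnormalized density of its kernel is bounded by the sum of those at $t=0$ and $t=1$. By dominated convergence, the kernel tends to $\pi_n^*(\cdot\,|\,\zeta)$ weakly and with second moments as $t\uparrow1$. Thus (7) passes to the limit. ∎

### A.5 Proof of Proposition 4.1

**Part 1.** For a bounded Lipschitz function $\varphi$ on $\mathbb H$, let $\operatorname{lip}_a\varphi(\theta)$ be the limit of its Lipschitz constants on balls shrinking to $\theta$. Its approximations (10) satisfy $\limsup_j\|\mathrm D\varphi_j\|\le\operatorname{lip}_a\varphi$, and their gradients are uniformly bounded. Therefore
$$
\operatorname{sd}_\nu(\varphi)\le\mathfrak C_2[\nu]\,\|\operatorname{lip}_a\varphi\|_{L^2(\nu)}. \tag{11}
$$

We use the following special case of a theorem of Eriksson-Bique [8, Theorem 1.1]. Let $\tilde\nu$ be a finite Borel measure with full support on $\mathbb H$, and let $\psi\in C^1(\mathbb H)$ satisfy $\psi,\|\mathrm D\psi\|\in L^2(\tilde\nu)$. Then there are bounded Lipschitz functions $\psi_i\to\psi$ in $L^2(\tilde\nu)$ such that $\operatorname{lip}_a\psi_i$ converges in $L^2(\tilde\nu)$ to a function at most $\|\mathrm D\psi\|$.

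Let $\psi\in C^1(\mathbb H)$ be bounded, with $\|\mathrm D\psi\|\in L^2(\nu)$. Obtain $\tilde\nu$ by adding to $\nu$ sufficiently small atoms on a countable dense set. Passing to the limit in (11) gives (4) for $\psi$. For unbounded $\psi$, apply this to $R\arctan(\psi/R)$ and use Fatou's lemma.

In the two examples below we take $n=1$ and $\theta_0=0$, with a standard Gaussian prior and a small parameter $\eta>0$. In both, $\mu_0$ is uniform. We use the fact that $\mathcal W_2$ is at least the distance between the means. We also use the Bakry–Émery criterion: a probability density $e^{-V}$ on $\mathbb R^d$ with $\operatorname{Hess}V\ge\mathrm{Id}$ has $\mathfrak C_2\le1$ [1, Section 4.8].

**Part 2.** Let $\mathbb X=(0,1)$ and $\Theta=\mathbb R^3\setminus\{\theta_1=0,\ |\theta|\ge\eta\}$. Fix a smooth nondecreasing function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
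$$
s(\theta)=\operatorname{sign}(\theta_1)\,\chi(|\theta|/\eta),\qquad
f(x\,|\,\theta)\propto\exp\Big\{x\,s(\theta)+\eta\sum_{i=1}^3x^{i+1}\arctan\theta_i\Big\}.
$$
This model is smooth and identifiable on $\Theta$, with nonsingular Fisher information at $0$.

The densities of the measures $\pi_1^*(\cdot\,|\,\gamma)$ with respect to $\pi$ are bounded above and away from zero, uniformly in $\gamma$ and $\eta$. Their constants in (4) are therefore uniformly bounded. Since $\int|\mathrm Ds|^2\,\mathrm d\pi=O(\eta)$, formula (6) gives $L_0^{(1)}=O(\sqrt\eta)$ on every neighborhood.

Let $\zeta^t$ be the law of $(1-t)\xi_1$, so that $\mathcal W_2(\mu_0,\zeta^t)\le t$. The mean of $\theta_1$ under $\pi_1^*(\cdot\,|\,\zeta^t)$ has derivative
$$
-\tfrac12\operatorname{Cov}_{\pi_1^*(\cdot|\mu_0)}(\theta_1,s)+O(\eta)
$$
at $t=0$. As $\eta\to0$, the function $s$ tends to $\operatorname{sign}\theta_1$, and the $\pi$-density of $\pi_1^*(\cdot\,|\,\mu_0)$ tends to a positive constant on each half-space. The covariance thus tends to $\mathbb E|\theta_1|\cdot\operatorname{Var}(\operatorname{sign}\theta_1)>0$, computed under the limit measure. For small $\eta$, estimate (7) therefore fails at $\zeta^t$ for all small $t>0$.

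**Part 3.** Let $\Theta=\mathbb R$, and take
$$
\mathbb X=\{x\in\mathbb R^2:1<|x|<2,\ 0<\arg x<6\},\qquad f(x\,|\,\theta)\propto e^{\eta\theta\arg x}.
$$
The log-likelihood is concave in $\theta$, and $|\nabla\arg x|\le1$. Hence $L_0^{(1)}\le\eta$ for $U_1=\mathcal P_2(\mathbb X)$. Differentiation in $\eta$ shows that the mean of $\pi_1^*(\cdot\,|\,\gamma)$ is
$$
\eta\Big(\int\arg x\,\gamma(\mathrm dx)-3\Big)+o(\eta).
$$
Estimate (7) for all small $\eta$ would therefore imply $|\arg y-3|\le\mathcal W_2(\mu_0,\delta_y)$ for every $y\in\mathbb X$. As $y\to(1,0)$, the left-hand side tends to $3$. The Euclidean right-hand side tends to a number less than $3$, because $|x-(1,0)|<3$ on $\mathbb X$. This is a contradiction. ∎
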